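# Coresets of almost optimal size for clustering in sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coreset is a small reweighted subset of a data set that preserves, within a factor $1\pm\varepsilon$, the clustering cost of every choice of $k$ centers. For $k$-median in graphs of treewidth $t$, the best bounds known to us on its size are $\Omega(kt/\varepsilon)$ and $\widetilde O(kt/\varepsilon^2)$. We determine the dependence on $k$ and $\varepsilon$ up to logarithmic factors. First, we construct coresets of size $2^{O(t\log t)}\cdot\widetilde O(k/\varepsilon)$, and we show that the factor $2^{\Theta(t\log t)}$ cannot be avoided. For $k$-means and fixed $t$, the optimal size is $\widetilde\Theta(\min\{k/\varepsilon^2,k^{3/2}/\varepsilon\})$. Second, we show that the optimal exponent of $1/\varepsilon$, for fixed $k$, is also $1$ in planar graphs. The proofs combine discrepancy theory with the way Bourneuf, Hodor, Micek, and Rambaud compress balls in graphs.

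## 1. Introduction

Graphs in this paper are finite and connected, and their edges have positive lengths. We write $d$ for the shortest-path distance. Fix a positive integer $z$, on which all hidden constants may depend.

A *weighted set* in a graph $G$ is a set $P\subseteq V(G)$ with positive weights $w$. A *center set* is a nonempty set of at most $k$ vertices. Its *cost* is
$$\operatorname{cost}(P,C)=\sum_{p\in P}w(p)\,d(p,C)^z .$$
The cases $z=1$ and $z=2$ are called *$k$-median* and *$k$-means*. An *$\varepsilon$-coreset* of $P$ is a subset $P'\subseteq P$ with new positive weights such that, for every center set $C$,
$$|\operatorname{cost}(P',C)-\operatorname{cost}(P,C)|\le\varepsilon\operatorname{cost}(P,C).$$
Its *size* is $|P'|$. In bounds on the size, $\widetilde O$ hides a fixed power of $\log(k/\varepsilon)$.

In general graphs, the size must grow with the number of vertices, and it must be quadratic in $1/\varepsilon$ [9]. Baker, Braverman, Huang, Jiang, Krauthgamer, and Wu [1] removed the dependence on the number of vertices for $k$-median in graphs of treewidth $t$. They also proved a lower bound of $\Omega(kt/\varepsilon)$. Cohen-Addad, Saulpic, and Schwiegelshohn [10] improved the upper bound to $\widetilde O(kt/\varepsilon^2)$. Both constructions sample points independently, and the factor $1/\varepsilon^2$ is inherent to that method. To our knowledge, the correct exponent of $1/\varepsilon$ has remained open.

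We determine it, together with the dependence on $k$, for every $z$. Let
$$\sigma(k,\varepsilon)=\min\{k/\varepsilon^{z},\ k^{2-1/z}/\varepsilon\}.$$
For $k$-median, $\sigma(k,\varepsilon)=k/\varepsilon$.

**Theorem 1.** *For $t\ge2$, every weighted set in a graph of treewidth at most $t$ has an $\varepsilon$-coreset of size $2^{O(t\log t)}\cdot\widetilde O(\sigma(k,\varepsilon))$.*

Up to logarithmic factors, trees already require this size.

**Theorem 2.** *For $k\ge4$ and $\varepsilon\le2^{-z-6}$, there is a weighted set in a tree whose $\varepsilon$-coresets all have size $\Omega(\sigma(k,\varepsilon))$.*

The earlier bounds are linear in $t$, so one might expect the answer for $k$-median to be $\widetilde O(kt/\varepsilon)$. This is false.

**Theorem 3.** *Let $z=1$. There is a constant $c$ such that for $k\ge2$, $t\ge3$, and $\varepsilon\le2^{-ct^2}$, there is a weighted set in a graph of treewidth at most $t$ whose $\varepsilon$-coresets all have size at least $t^{t/2}2^{-O(t)}\cdot k/\varepsilon$.*

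Our starting point is the sample compression scheme of Bourneuf, Hodor, Micek, and Rambaud [3]. They close a sample under lowest common ancestors in a tree decomposition. This separates the center of a ball from the whole sample by two bags, and the ball is then described by distance thresholds at the vertices of these bags. We let the $k$ centers play the role of the sample. Since they are not known in advance, we prepare for all choices of thresholds at once.

### 1.1. Planar graphs

Coresets for planar graphs of size independent of the graph were first found by Braverman, Jiang, Krauthgamer, and Wu [5]. The best bound that we know for $k$-median is $\widetilde O(k/\varepsilon^2)$, due to Cohen-Addad, Draganov, Russo, Saulpic, and Schwiegelshohn [8]. Replacing bags with short cycles, we obtain the following.

**Theorem 4.** *Every weighted set in a planar graph has an $\varepsilon$-coreset of size $\widetilde O(k^{2-1/(2z)}/\varepsilon)$. For $z=1$, it also has one of size $\widetilde O(k/\varepsilon^{3/2})$.*

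By Theorem 2, the first bound has the optimal exponent of $1/\varepsilon$, and the second has the optimal exponent of $k$. We do not know how to attain both simultaneously.

### 1.2. Related results

Har-Peled and Kushal [11] gave $k$-median coresets of size $O(k/\varepsilon)$ on a line. Repeated halving with low-discrepancy signs is a standard way of building coresets; see Phillips and Tai [19] and Karnin and Liberty [14]. Huang, Huang, Huang, and Wu [12] applied it to Euclidean $1$-median. Splitting the data into rings around a good solution goes back to Chen [7].

The link between treewidth and orthogonal ranges is due to Cabello and Knauer [6], and minima over separators also underlie [1]. The use of distant centers in Theorem 2 resembles a construction of Huang, Li, and Wu [13]. The proof of Theorem 3 uses the orthogonal functions of Roth [20].

### 1.3. Overview of the paper

Section 2 collects tools from discrepancy theory, and Section 3 sketches the arguments. Sections 4 and 5 contain the steps shared by the upper bounds. We prove Theorem 1 in Section 6, Theorem 4 in Section 7, and Theorems 2 and 3 in Section 8. Section 9 lists open problems.

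## 2. Preliminaries

A *frame* on a finite set $Y$ assigns to each $p\in Y$ a Euclidean vector $y_p$ of norm at most $1$. The *price* of $f\colon Y\to\mathbb R$ is the least norm of a vector $x$ with $f(p)=\langle x,y_p\rangle$ for all $p$, or $\infty$ if there is no such vector. Functions and frames are extended by zero outside their domains.

View a finite family $\mathcal F$ of functions as the rows of a matrix. Let $\gamma_2(\mathcal F)$ be the least $b$ such that, in some frame, all members of $\mathcal F$ have price at most $b$. This is a norm on matrices [17]. We use two simple constructions.

- **(F1)** Assign orthonormal vectors to the parts of a partition. The price of a function constant on each part is then the Euclidean norm of its list of values.
- **(F2)** Take frames whose domains cover each point at most $b$ times. Their direct sum, scaled by $b^{-1/2}$, is a frame. If $f_i$ has price $c_i$ in the $i$th frame, then $\sum_i f_i$ has price at most $(b\sum_i c_i^2)^{1/2}$ in it.

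Banaszczyk [2] proved that if $K$ is a closed convex set of Gaussian measure at least $1/2$, then any vectors of norm at most $1$ have a signed sum in $5K$. Taking for $K$ an intersection of slabs gives the following.

**Theorem 5** (Banaszczyk). *For every frame on $Y$ and all finite families $\mathcal F_1,\mathcal F_2$ of functions, there is $\chi\colon Y\to\{-1,1\}$ such that, for $i\in\{1,2\}$ and $f\in\mathcal F_i$,*
$$\Big|\sum_{p}\chi(p)f(p)\Big|=O\Big(\operatorname{price}(f)\sqrt{\log(2|\mathcal F_i|)}\Big).$$

The next lemma passes from distances to their powers.

**Lemma 6.** *Let $\gamma_2(\mathcal F)\le b$, and let $0\le w\le\omega$ on $Y$. There is a frame in which $w\cdot((L+f)^z-L^z)$ has price $O(\omega b(L+b)^{z-1})$ for all $f\in\mathcal F$ and $L\ge0$.*

*Proof.* Let $(y_p)$ witness $\gamma_2(\mathcal F)\le b$, and use the frame $\frac{w(p)}{\omega\sqrt z}\bigoplus_{j=1}^z y_p^{\otimes j}$. If $x$ represents $f$, then $\omega\sqrt z\bigoplus_{j=1}^z\binom zjL^{z-j}x^{\otimes j}$ represents the required function. ∎

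## 3. Overview of the proofs

We repeatedly assign signs to the points, delete the negative points, and double the weights of the positive ones. For $k$-median on $n$ points, we aim for relative error about $k/n$ in one step. Random signs only give about $\sqrt{k/n}$.

### 3.1. Bounded treewidth

We fix a hierarchy of subtrees of the tree decomposition, each with at most two neighbors. For every $C$, the data splits into few pieces of this hierarchy that contain no center. On a piece with separator $S$, we have
$$d(p,C)>\rho\iff d(p,s)>\rho-d(s,C)\ \text{ for all }s\in S .$$
In the coordinates $(d(p,s))_{s\in S}$ this condition defines an orthant, and orthants have small discrepancy. Integrating over $\rho$ recovers the cost. The integration also replaces the usual factor $\log^{O(t)}n$ with $2^{O(t\log t)}$.

### 3.2. Planar graphs

Here the pieces are discs, and their boundaries may contain many vertices. We show that the vectors of distances to the boundary, taken up to additive constants, behave like a two-dimensional set: at precision $\delta$ there are about $\delta^{-2}$ of them. By (F1), each dyadic precision then contributes about $\delta\cdot\sqrt{\delta^{-2}}=1$ to the price.

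## 4. Splitting trees

Let $T$ be a rooted binary tree. A set of nodes is *closed* if it contains the lowest common ancestor of any two of its members. If $Z$ is closed, then every component of $T-Z$ has at most two neighbors in $Z$. This folklore fact is the basis of the encoding in [3].

**Lemma 7.** *Let $n\ge2$ points each have a home node in $T$. There is a family of subtrees, called regions, with the following properties.*

1. *Every region has at most two neighbors, and every node lies in $O(\log n)$ regions.*
2. *For every nonempty $B\subseteq V(T)$, the home nodes can be covered by $O(|B|\log n)$ disjoint parts, each a single node or a region disjoint from $B$.*

*Proof.* We build closed sets $\emptyset=Z_0\subseteq Z_1\subseteq\cdots$. In every component $K$ of $T-Z_j$ containing a home, choose a node $x$ whose removal leaves at most half of the points of $K$ in each component. Add $x$ and take the closure. Apart from $x$, this adds at most the lowest ancestor of $x$ with a descendant in the current set. If that node is new, then it lies in $K$. Let $Z_{j+1}$ be the set obtained after treating all components.

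For some $q=O(\log n)$, the set $Z_q$ contains all homes. The regions of *level* $j\le q$ are the components of $T-Z_j$. This gives the first property.

For the second, start with the region $T$. Replace any region of level $j<q$ that meets $B$ with its at most two nodes in $Z_{j+1}$ and its at most five regions of level $j+1$. Discard regions of level $q$. At most $|B|$ regions are replaced at each level. ∎

## 5. Halving a weighted set

Let $P$ be a weighted set of $n\ge4k$ points, with $n$ larger than a suitable constant. In estimates involving $n$, the notation $\widetilde O$ hides a fixed power of $\log n$. Fix a center set $A$ of minimum cost $\mathrm{OPT}$.

For each $R=2^i$ with $i\in\mathbb Z$, let $A_R$ be a maximal subset of $A$ with pairwise distances greater than $R$. The *scale* of $p\in P\setminus A$ is the power of two $R(p)$ with $R(p)/2<d(p,A)\le R(p)$. Its *anchor* $\alpha(p)$ is its nearest vertex in $A_{R(p)}$, with ties broken by a fixed order. Thus $d(p,\alpha(p))\le2R(p)$.

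Let $W_a$ be the total weight of the points with anchor $a$. Call $p\in P\setminus A$ *light* if
$$w(p)R(p)^z\le2^{z+2}\,\mathrm{OPT}/n\qquad\text{and}\qquad w(p)\le4kW_{\alpha(p)}/n .$$
Each condition fails for at most $n/4$ points, so at least $n/4$ points are light. The *ring* $(R,a)$ consists of the light points with scale $R$ and anchor $a$.

Consider a center set $C$. Write $\kappa=\operatorname{cost}(P,C)$ and $L_a=d(a,C)$. Since $\kappa\ge\mathrm{OPT}$, the triangle inequality gives
$$\sum_{p\in P\setminus A}w(p)\big(L_{\alpha(p)}+R(p)\big)^z=O(\kappa),\qquad\text{and so}\qquad\sum_aW_aL_a^z=O(\kappa).\tag{1}$$
Hence every point $p$ of a ring $(R,a)$ satisfies
$$w(p)R^z=O(\kappa/n)\qquad\text{and}\qquad w(p)(L_a+R)^z=O(k\kappa/n).\tag{2}$$

A ring $(R,a)$ is *far* if $L_a>nR$. It is *active* if some center has distance in $(R/n,nR]$ from $a$. All other rings are *idle*. Define
$$h_C(p)=w(p)\big(d(p,C)^z-L_{\alpha(p)}^z\big)$$
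on active rings, and $h_C(p)=0$ on the other rings.

A function is *negligible* if its $\ell_1$-norm is $O(\kappa/n)$. By (1), changing the two distances in $h_C(p)$ by $O(R(p)/n)$ changes $h_C$ by a negligible function.

The data may occupy many scales. The following standard observation shows that few of them matter to $C$.

**Lemma 8.** *Let $X$ be a metric space with at most $n$ points. For each power of two $R$, let $X_R\subseteq X$ have pairwise distances greater than $R/n$. Suppose that every member of $X_R$ has distance in $(R/n,2nR]$ from some point of $X$. Then $\sum_R|X_R|=O(|X|\log n)$.*

*Proof.* Let $c(\rho)$ be the number of components of the graph on $X$ that joins points at distance at most $\rho$. For $\rho=R/n^2$, the components have diameter at most $R/n$. So the members of $X_R$ lie in distinct components, and each of these merges with another by $\rho=2nR$. It follows that $|X_R|\le2(c(R/n^2)-c(2nR))$. Each unit decrease of $c$ is counted for $O(\log n)$ values of $R$. ∎

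Let $I_R$ be the set of anchors of active rings of scale $R$. Among the centers within distance $2nR$ of $I_R$, choose a maximal set $C_R$ with pairwise distances greater than $2R/n$. For the points and anchors of active rings of scale $R$, the distances to $C$ and to $C_R$ differ by at most $2R/n$.

Each anchor is within distance $R/n$ of at most one member of $C_R$. Apply Lemma 8 with $X=A\cup C$, first to the sets $I_R$, and then to the members of $C_R$ farther than $R/n$ from $I_R$. We obtain
$$\sum_R\big(|I_R|+|C_R|\big)=O(k\log n).\tag{3}$$

**Lemma 9.** *Suppose that there are a frame and a finite family $\mathcal F$ with the following property. For every $C$, there are $f_1,\dots,f_j\in\mathcal F$ such that $h_C-\sum_if_i$ is negligible and*
$$\sum_i\operatorname{price}(f_i)\sqrt{\log(2|\mathcal F|)}\le\eta\kappa .$$
*Then $P$ has an $O(\eta+k\log^3n/n)$-coreset of size at most $7n/8$.*

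*Proof.* Order the light points by anchor, and then by scale. Let $g(p)=w(p)d(p,\alpha(p))^z$. Let $\mathcal F'$ consist of the restrictions of $w$ to the light points with a given anchor $a$, and the restrictions of $g$ to intervals of the order.

In suitable frames, the former have price $O(kW_a/n)$ and the latter have price $O(\mathrm{OPT}\log n/n)$. For the latter, use a one-dimensional frame on each dyadic interval and apply (F2). Combine these frames with the given one, and let $\chi$ be given by Theorem 5 for $\mathcal F$ and $\mathcal F'$.

After possibly negating $\chi$, at least half of the light points are negative. Give each light point the weight $(1+\chi(p))w(p)$. This removes at least $n/8$ points, and it changes the cost of $C$ by $\sum_p\chi(p)w(p)d(p,C)^z$.

On a far ring $(R,a)$, we have $d(p,C)=(1\pm2/n)L_a$. On an idle ring, we have $L_a\le R/n$ and $d(p,C)=d(p,a)\pm R/n$. So, up to a negligible function,
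$$w(p)d(p,C)^z=w(p)L_{\alpha(p)}^z+h_C(p)+g(p)\cdot\mathbf 1[p\text{ lies in an idle ring}].$$
By (1), the signed sum of the first term is $O(k\kappa\sqrt{\log n}/n)$. The signed sum of the second is $O(\eta\kappa+\kappa/n)$. For each anchor, the far rings come first in the order. Thus, by (3), the idle rings form $O(k\log n)$ intervals, and the third term contributes $O(k\kappa\log^3n/n)$. ∎

We apply Lemma 9 repeatedly, until at most $n_0$ points remain. All our error bounds decay polynomially in $n$, up to logarithmic factors, and the sizes decrease geometrically. The total error is therefore within a constant factor of the bound at $n_0$, provided that this bound is small.

## 6. Bounded treewidth

We begin with the functions that arise from one separator.

**Lemma 10.** *Let $m\ge2$, and let every point $p$ have coordinates $x(p)\in[0,b]^m$. Any finite family of functions*
$$f_y(p)=\min\Big\{b,\ \min_i\,(x_i(p)+y_i)\Big\},\qquad y\in[0,\infty)^m,$$
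*has $\gamma_2$-norm at most $2^{O(m\log m)}b$.*

*Proof.* By scaling, assume that $b=1/2$. Then $f_y(p)$ is the measure of the set of $\rho\in[0,b]$ such that $\rho-y_i<x_i(p)$ for all $i$.

For $x\in[0,1)$, let $x^{(j)}$ be $x$ rounded down to a multiple of $2^{-j}$. The half-line $(-\infty,x)$ is partitioned into $J_0(x)=(-\infty,0)$ and the sets $J_j(x)=[x^{(j-1)},x^{(j)})$ for $j\ge1$. Each of the latter is empty or a dyadic interval of length $2^{-j}$. Hence $f_y=\sum_{\mathbf j\in\mathbb N^m}f_{y,\mathbf j}$, where $f_{y,\mathbf j}(p)$ is the measure of the set of $\rho\in[0,b]$ with
$$(\rho-y_1,\dots,\rho-y_m)\in J_{j_1}(x_1(p))\times\dots\times J_{j_m}(x_m(p)).$$

Fix $\mathbf j$, and partition the points according to the box on the right. Distinct boxes are disjoint, so the values of $f_{y,\mathbf j}$ on the parts sum to at most $1$. Each value is at most $2^{-\max\mathbf j}$. By (F1), the functions $f_{y,\mathbf j}$ have $\gamma_2$-norm at most $2^{-(\max\mathbf j)/2}$. The sum over $\mathbf j$ is at most $\sum_{j\ge0}(j+1)^m2^{-j/2}=2^{O(m\log m)}$. ∎

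*Proof of Theorem 1.* Fix a tree decomposition of width at most $t$ over a rooted binary tree. Give every vertex a home node whose bag contains it. Apply Lemma 7 to the light points.

**Construction.** A *piece* is either a single light point, or the nonempty set of all points of one ring with homes in one region. Each point lies in $O(\log n)$ pieces. Let $\omega_Y$ be the largest weight in a piece $Y$.

Let $Y$ come from a ring $(R,a)$ and a region $K$. Let $S$ be the union of the bags of the neighbors of $K$, so $|S|\le2t+2$. Consider on $Y$ the functions
$$f(p)=\min\Big\{2R,\ \min_{s\in S}\big(d(p,s)-d(a,s)+y_s\big)\Big\},\tag{4}$$
where each $y_s\in[0,4R]$ is a multiple of $R/n$. We have $|d(p,s)-d(a,s)|\le2R$. So Lemma 10, applied to $f+2R$, shows that these functions have $\gamma_2$-norm $2^{O(t\log t)}R$. On a single-point piece, use instead the multiples of $R/n$ in $[-2R,2R]$.

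Let $\mathcal F$ consist of the functions $w\cdot((L+f)^z-L^z)$ on $Y$, for all pieces $Y$, all $f$ as above, and all multiples $L$ of $R/n$ in $[0,2nR]$. Then $|\mathcal F|=n^{O(t)}$. By Lemma 6 and (F2), there is a single frame in which each such function has price
$$2^{O(t\log t)}\sqrt{\log n}\cdot\omega_YR(L+R)^{z-1}.\tag{5}$$

**Proof of correctness.** Fix $C$ and a scale $R$ with $I_R\neq\emptyset$. Use Lemma 7 with $B$ the set of homes of $I_R\cup C_R$.

Let $K$ be a region in the resulting cover, and let $p$ be a point of an active ring $(R,a)$ with home in $K$. Every path from $p$ to $I_R\cup C_R$ meets $S$. In particular, some $s\in S$ lies on a shortest path from $p$ to $a$. Then $a$ is also the nearest vertex of $A_R$ to $s$, under the same tie-breaking rule. So $K$ contains homes of points from at most $2t+2$ active rings of scale $R$.

Moreover, $d(p,C_R)-d(a,C_R)$ is given by (4) with
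$$y_s=\min\{4R,\ d(a,s)+d(s,C_R)-d(a,C_R)\}.$$
The truncations have no effect, because every truncated term is at least $2R$.

Each single node of the cover is the home of at most $t+1$ points. By (3), we have partitioned the active rings of all scales into $q=O(tk\log^2n)$ pieces. After rounding, $h_C$ is a negligible function plus a sum of members of $\mathcal F$, one for each of these pieces.

Write $(R,a)$ for the ring containing a piece $Y$. The pieces are disjoint, so (1) and (2) give
$$\sum_Y\omega_YR^z=O(q\kappa/n),\qquad\sum_Y\omega_Y(L_a+R)^z=O\big(\min\{1,qk/n\}\,\kappa\big).$$
By (5) and Hölder's inequality, Lemma 9 applies with
$$\eta=2^{O(t\log t)}\cdot\widetilde O\Big((k/n)^{1/z}\min\{1,k^2/n\}^{1-1/z}\Big).$$
The term $k\log^3n/n$ obeys the same bound. We may therefore iterate down to $n_0=2^{O(t\log t)}\cdot\widetilde O(\sigma(k,\varepsilon))$ with total error at most $\varepsilon$. ∎

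## 7. Planar graphs

### 7.1. Distances to the boundary of a disc

Li and Parter [15] counted the vectors of distances to a face of an unweighted planar graph. We need to count such vectors only up to a given precision. Our tool is weak separation, a notion of Leclerc and Zelevinsky.

A family of $m$-subsets of $[2m]$ is *weakly separated* if there are no members $S,T$ and elements $i_1<i_2<i_3<i_4$ with $i_1,i_3\in S\setminus T$ and $i_2,i_4\in T\setminus S$. The *distance* between two $m$-sets $S,T$ is $|S\setminus T|$.

**Lemma 11.** *A weakly separated family has at most $1+2m(2r+1)$ members within distance $r$ of a given $m$-set $S_0$.*

*Proof.* Consider the binary tree of prefixes $S\cap[i]$ of these members. The size of such a prefix differs from $|S_0\cap[i]|$ by at most $r$. It suffices to show that, for each $i$, at most one prefix of each size has two children.

Suppose that $X\ne Y$ are two such prefixes. By symmetry, there are $x<y$ with $x\in X\setminus Y$ and $y\in Y\setminus X$. Take a member $S$ extending $X$ with $i+1\in S$, and a member $T$ extending $Y$ with $i+1\notin T$. Since $|S|=|T|$, some $j>i+1$ lies in $T\setminus S$. Now $x,y,i+1,j$ contradict weak separation. ∎

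Oh, Postnikov, and Speyer [18] proved that the maximal weakly separated families of $m$-subsets of $[2m]$ are the sets of face labels of reduced plabic graphs with trip permutation $i\mapsto i+m$. We state their theorem together with the standard properties of these graphs that we use.

**Theorem 12** ([18]). *Every weakly separated family of $m$-subsets of $[2m]$ extends to a weakly separated family $\mathcal W$ that bijectively labels the faces of a graph drawn in a disc, so that the following hold.*

1. *Faces with a common vertex have labels at distance at most $1$.*
2. *For each $i$, the edges separating faces whose label contains $i$ from the other faces form a walk. Its two end edges are incident with the faces labeled $\{i-m+1,\dots,i\}$ and $\{i,\dots,i+m-1\}$, modulo $2m$.*

Let $D$ be a plane graph whose outer face is bounded by a cycle $Z$. For vertices $u,v$, let $\operatorname{osc}(u,v)$ be the maximum minus the minimum of $d_D(u,\cdot)-d_D(v,\cdot)$ on $Z$. This is a pseudometric, and $\operatorname{osc}(u,v)\le2d_D(u,v)$.

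**Lemma 13.** *Let $Z$ have length at most $\ell$, let $U\subseteq V(D)$ have diameter at most $r$, and let $0<\delta\le r$. If $\operatorname{osc}(u,v)>\delta$ for all distinct $u,v\in U$, then $|U|=O(1+\ell r/\delta^2)$.*

*Proof.* Assume that $|U|\ge2$. After a small perturbation, the lengths are rational. Scale them to even integers so that $\delta\ge100$, and subdivide into unit edges. The graph is now bipartite.

Write $Z=x_0x_1\cdots x_{2m}$, where $x_{2m}=x_0$, and let
$$S_u=\{i\in[2m]: d_D(u,x_i)=d_D(u,x_{i-1})+1\}.$$
At all other indices the distance decreases by $1$, so $|S_u|=m$.

Let $f=d_D(u,\cdot)-d_D(v,\cdot)$. For any $\tau$, the set $\{f\le\tau\}$ is closed under moving toward $u$ along shortest paths. Its complement is closed under moving toward $v$. Both sets are thus connected or empty, and they cannot interleave on $Z$. It follows that $Z$ splits into two arcs on which $f$ is monotone. Therefore the sets $S_u$ are weakly separated, and $\operatorname{osc}(u,v)=2|S_u\setminus S_v|$. Their pairwise distances lie in $(\delta/2,r]$.

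Take $\mathcal W$ from Theorem 12. Let $H$ be the simple planar graph on $\mathcal W$ that joins faces sharing an edge. Each edge of $H$ exchanges two elements. Put $s=\lfloor\delta/20\rfloor$, so that $m>10s$. We claim that, for each $u\in U$, at least $s^2$ edges of $H$ have both ends within distance $4s$ of $S_u$.

Follow a path of $H$ from $S_u$ until it first reaches a label $T$ at distance $s$. Each of the $s$ elements $i\in S_u\setminus T$ is exchanged along this path. So the walk of $i$ passes a face that contains $i$ and is within distance $s$ of $S_u$. The two end labels of this walk are at distance $m-1$ from each other, so one of them is at distance at least $5s$ from $S_u$.

Along the walk, the label on the side containing $i$ moves by at most $1$ in each step. Its distance from $S_u$ therefore takes every value in $(s,3s]$. This gives $2s$ edges of $H$ for each $i$. Each edge is counted at most twice, and the claim follows.

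The balls of radius $4s$ around the sets $S_u$ are disjoint. They lie in one ball of radius $2r$, which spans $O(mr)$ edges by Lemma 11 and planarity. Hence $|U|s^2=O(\ell r)$. ∎

### 7.2. One ball

**Lemma 14.** *Let $U$ be a set of at most $n$ vertices of a planar graph, all of weight at most $\omega$ and within distance $r$ of a vertex $b$. Let $\Lambda\ge r$. There is a frame on $U$ in which, for every $C$ with $d(b,C)\le\Lambda$, the function $w(p)(d(p,C)^z-d(b,C)^z)$ has price*
$$\widetilde O\big(\omega\Lambda^{z-1}\sqrt{|C|\,r\Lambda}\big).$$

*Proof.* Restrict the graph and $C$ to the ball of radius $3\Lambda$ around $b$. This preserves $d(p,C)$ for $p\in U\cup\{b\}$. We may assume that at least three vertices remain. Cap all lengths at $6\Lambda$, and triangulate with edges of length $6\Lambda$. Neither step changes distances.

Fix a shortest-path tree rooted at $b$. The duals of the other edges form a tree on the triangles, which is binary when rooted at a leaf. Give every vertex an incident home triangle, and apply Lemma 7 to $U$.

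Let $K$ be a region other than the whole tree, and let $Y$ be the set of points with homes in $K$. We claim that the functions $d(\cdot,C)-d(b,C)$ on $Y$, over all $C$ with no home in $K$, have $\gamma_2$-norm $O(\sqrt{r\Lambda}\log n)$.

Let $H$ consist of the one or two edges whose duals leave $K$, together with the tree paths from their ends to $b$. It is connected and contains the fundamental cycles of these edges. So the triangles of $K$ are exactly those in one face of $H$. Cutting along $H$ turns this face into a plane graph $D$ whose outer cycle $Z$ has length $O(\Lambda)$. Choose a copy in $D$ of each point of $Y$. No center lies in the open face, so
$$d(p,C)=\min_{x\in Z}\big(d_D(p,x)+d(x,C)\big)\qquad\text{for }p\in Y.\tag{6}$$

The cycle $Z$ consists of $O(1)$ edges and monotone tree paths. The tree path from $p$ toward $b$ reaches $Z$ within length $2r$, and it does so at depth at most $r$. Hence $Y$ splits into $O(1)$ sets of diameter $O(r)$ in $D$. It suffices to treat one such set $Y'$.

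Fix $x_0\in Z$ and $p_*\in Y'$, and let $F_C(p)=d(p,C)-d_D(p,x_0)$. By (6), we have $|F_C(u)-F_C(v)|\le\operatorname{osc}(u,v)$. For $0\le j\le J=\lceil\log_2n\rceil$, let $Y_j\subseteq Y'$ be maximal with pairwise oscillations greater than $2^{-j}r$. Lemma 13 gives $|Y_j|=O(4^j\Lambda/r)$.

Map $p$ to a point $p_J\in Y_J$ nearest in oscillation. Then map each $p_j$ to a nearest point $p_{j-1}\in Y_{j-1}$, chosen as a function of $p_j$. We have
$$F_C(p)-F_C(p_*)=\big(F_C(p)-F_C(p_J)\big)+\sum_{j=1}^J\big(F_C(p_j)-F_C(p_{j-1})\big)+\big(F_C(p_0)-F_C(p_*)\big).$$
The $j$th term of the sum is $O(2^{-j}r)$ and depends on $p$ only through $p_j$. The first term is $O(r/n)$. The last is $O(r)$ and depends only on $p_0$. By (F1), each term has $\gamma_2$-norm $O(\sqrt{r\Lambda})$.

To recover $d(p,C)-d(b,C)$, add $d_D(p,x_0)-d_D(p_*,x_0)$ and $d(p_*,C)-d(b,C)$. These are matrices of rank at most one with entries $O(r)$. This proves the claim.

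The same bound holds for the at most three points with a given home. For every $C$, Lemma 7 partitions $U$ into $O(|C|\log n)$ sets to which these bounds apply. We conclude with Lemma 6 and (F2). ∎

### 7.3. Proof of Theorem 4

**Counting center sets.** The *signature* of a vertex $c$ records the truth of all inequalities $d(v,c)\le iR/n$. Here $v$ is a point or the anchor of a nonempty ring of scale $R$, and $0\le i\le2n^2$ is an integer.

For each inequality, attach to $v$ a leaf at distance $M-iR/n$, where $M$ is large. A signature is then the trace of a ball of radius $M$ on $O(n^3)$ leaves. Balls in planar graphs have VC-dimension at most $4$ [4]; the case with edge lengths follows by perturbing and subdividing. By the Sauer–Shelah lemma, there are $n^{O(1)}$ signatures.

Classify center sets by the set of signatures of their members. There are $n^{O(k)}$ classes, and we take a cheapest representative from each. A center set and its representative have the same active rings, and their functions $h_C$ differ negligibly. So Lemma 9 applies with $\eta=\widetilde O(\theta\sqrt k)$ whenever, in one frame, every $h_C$ has price at most $\theta\kappa$ up to a negligible function.

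**The first bound.** Apply Lemma 14 to each ring $(R,a)$, with $r=2R$, for each power of two $\Lambda\in[2R,2nR]$. Combine the frames by (F2). For a given $C$, use on each active ring the least such $\Lambda$ with $\Lambda\ge L_a$. With $\omega$ denoting the largest weight in a ring, we get
$$\operatorname{price}(h_C)^2=\widetilde O(k)\sum_{(R,a)\text{ active}}\omega R(L_a+R)^{z-1}\cdot\omega(L_a+R)^z .$$

By (2), the first factor of each summand is $O(k^{1-1/z}\kappa/n)$. The second factors sum to $\widetilde O(k\kappa/n)$. For rings with $L_a\le R$, this follows from (2) and (3). For the others, it follows from (1), since each anchor has $O(\log n)$ such active rings and $\omega\le4kW_a/n$.

Thus $\eta=\widetilde O(k^{2-1/(2z)}/n)$. Iterating Lemma 9 gives the first bound.

**The second bound.** Let $z=1$ and $\lambda=(n/k)^{1/3}$. Linial and Saks [16] showed that the vertices of any graph on at most $n$ vertices can be colored with $O(\log n)$ colors so that monochromatic components have diameter $O(\log n)$. Apply this to the graph on $A_R$ joining vertices at distance at most $20\lambda R$. Call the monochromatic components *groups*. Groups have diameter $O(\lambda R\log n)\le nR$, and groups of the same color are more than $20\lambda R$ apart.

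For each group $Q$, fix $b\in Q$. Apply Lemma 14 to the union of the rings $(R,a)$ with $a\in Q$, taking $r=\Lambda=O(\lambda R\log n)$. On each ring, add one-dimensional frames for the functions $w(p)$ and $w(p)d(p,a)$. Finally, add an orthonormal frame on all light points, and combine everything by (F2).

Fix $C$. Call $Q$ *near* if it contains some $a\in I_R$ with $L_a\le\lambda R$. In this case, let $C_Q$ consist of the members of $C_R$ within distance $10\lambda R$ of $Q$. Each member of $C_R$ lies in $O(\log n)$ of these sets. By (3), $\sum_Q|C_Q|=\widetilde O(k)$, where the sum is over all scales. Near groups contain $\widetilde O(k)$ rings in total: use (3) for singleton groups and Lemma 8 for the others.

On each ring $(R,a)$ of a near group $Q$, define
$$f(p)=w(p)\big(d(p,C_Q)-d(a,C_Q)-d(p,a)\cdot\mathbf 1[\text{the ring is idle}]\big),$$
and let $f=0$ elsewhere. This is the sum of the functions $w(p)(d(p,C_Q)-d(b,C_Q))$ and at most two one-dimensional corrections per ring. By Lemma 14 and (2), it has price $\widetilde O(\lambda\sqrt k\,\kappa/n)$.

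On the rings with $L_a\le\lambda R$, we have $h_C(p)-f(p)=O(w(p)R/n)$, which is negligible. On the remaining rings, $|h_C(p)-f(p)|\le4w(p)R$. By (1) and (2), this part has squared price
$$O\Big(\sum_p w(p)^2R(p)^2\Big)=O\Big(\frac\kappa n\sum_p \frac{w(p)L_{\alpha(p)}}\lambda\Big)=O\Big(\frac{\kappa^2}{n\lambda}\Big),$$
where the sums run over those rings. Since $\lambda^2k/n^2=1/(n\lambda)$, we get $\eta=\widetilde O((k/n)^{2/3})$. Iterating Lemma 9 gives size $\widetilde O(k/\varepsilon^{3/2})$. ∎

## 8. Lower bounds

### 8.1. Trees

*Proof of Theorem 2.* Let
$$m=2\lfloor k/4\rfloor,\quad j=\min\{m/2,\lfloor(2^{z+6}\varepsilon)^{-z}\rfloor\},\quad\lambda=j^{1/z},\quad q=\lfloor m/(2j)\rfloor .$$
Take $m$ stars, each with $N$ leaves and unit edges. The data points are the leaves, each of weight $1/N$. Attach to every hub and every leaf a pendant vertex at distance $\lambda$. Join the hubs in a path with edges of length $M$. Both $N$ and $M$ are sufficiently large.

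Consider an $\varepsilon$-coreset of size $s$. Taking all hubs as centers shows that its total weight is at most $2m$. Omitting one hub then shows that each star carries weight at least $1/2$.

Choose $q$ stars with at most $2s/m$ coreset points each. Let $C$ consist of the pendant vertices of their hubs and the hubs of all other stars. Its cost is at most $m+q(\lambda+1)^z\le2^zm$.

In each chosen star, take the $j$ leaves of largest coreset weight. Obtain $C'$ from $C$ by adding their pendant vertices. Then $|C'|\le k$. Only the distances of these leaves change, from $\lambda+1$ to $\lambda$.

For large $N$, the true costs of $C$ and $C'$ differ by at most $\varepsilon m$. So their coreset costs differ by at most $2^{z+2}\varepsilon m$. On the other hand, the coreset costs differ by at least $q\lambda^{z-1}\cdot\frac12\min\{1,jm/(2s)\}$. Since $q\ge m/(4j)$, we get
$$\min\{1/\lambda,\ \lambda^{z-1}m/(2s)\}\le2^{z+5}\varepsilon .$$
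The first term is at least $2^{z+6}\varepsilon$. Hence $s=\Omega(\lambda^{z-1}k/\varepsilon)=\Omega(\sigma(k,\varepsilon))$. ∎

### 8.2. The dependence on treewidth

Let $m=t-1$, $q=2^m$, and $X=\{0,\dots,q-1\}^m$. By the pigeonhole principle, there is $J$ with $1\le J\le m^2$ that is the coordinate sum of at least $m^{m-2}$ vectors in $\{0,\dots,m-1\}^m$. Put $\eta=m^{m/2-1}2^{-J-2m-2}$. We compare vectors coordinatewise.

**Lemma 15.** *Let $\nu$ be the uniform probability measure on $X$ minus a measure supported on at most $2^{J-1}$ points. Then $|\nu(\{x:x\not\ge y\})|\ge\eta$ for some $y\in\{0,\dots,q\}^m$.*

*Proof.* Let $E(y)=\nu(\{x:x\ge y\})$ for $y\in X$. Each vector $\mathbf j$ with sum $J$ partitions $X$ into $2^J$ dyadic boxes with sides $q2^{-j_i}$. At least half of them avoid the given points.

For such a box $B=\prod_iB_i$, let $h_B(y)=\prod_ih_i(y_i)$. Here $h_i$ is $1$ on the lower half of $B_i$, $-1$ on the upper half, and $0$ elsewhere. The functions $h_B$ are pairwise orthogonal, also for different $\mathbf j$.

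The prefix sums of $h_i$ vanish outside $B_i$ and add up to $|B_i|^2/4$. Therefore $\sum_yE(y)h_B(y)=|B|^2/(4q)^m$. Since $|B|=q^m2^{-J}$, Bessel's inequality gives
$$q^{-m}\sum_{y\in X}E(y)^2\ge m^{m-2}\,2^{-2J-1}\,16^{-m}.$$
So $|E(y)|\ge2\eta$ for some $y$. Either this $y$ or $(q,\dots,q)$ satisfies the lemma. ∎

*Proof of Theorem 3.* A *gadget* has vertices $s_1,\dots,s_m$, a data point $p_x$ of weight $q^{-m}$ for each $x\in X$, and a vertex $c_y$ for each $y\in\{-1,\dots,q\}^m$. Join $s_i$ to $p_x$ with length $4q+x_i$, and to $c_y$ with length $4q-y_i$.

Take $M=\lfloor(k-1)\eta/(32q\varepsilon)\rfloor$ gadgets. For a suitable $c$, we have $M\ge4k$. Add a vertex $o$ joined to all data points with length $8q$. The resulting graph has treewidth at most $m+1=t$.

Consider a center set consisting of $o$ and one vertex $c_y$ from each of $k-1$ gadgets. Its cost is at most $8qM$. Every path with at least three edges is longer than $8q$. So, in a chosen gadget, the distance from $p_x$ to the centers is
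$$8q+\min\Big\{0,\ \min_i(x_i-y_i)\Big\},$$
and in the other gadgets it is $8q$. Decreasing all coordinates of $y$ by $1$ increases this distance by $\mathbf 1[x\not\ge y]$.

Suppose that an $\varepsilon$-coreset has at most $2^{J-1}$ points in at least half of the gadgets. Apply Lemma 15 to each of these, and choose $k-1$ of them in which the error has the same sign. Compare the center set given by their vectors $y$ with its shifted version. The errors of the coreset on these two sets differ by at least $(k-1)\eta$. They also differ by at most $16\varepsilon qM\le(k-1)\eta/2$, a contradiction.

Hence every $\varepsilon$-coreset has at least $M2^{J-2}\ge t^{t/2}2^{-O(t)}k/\varepsilon$ points. ∎

## 9. Open problems

For $k$-median in planar graphs, Theorems 2 and 4 differ by a factor of $\widetilde O(\min\{k,1/\varepsilon\}^{1/2})$.

**Question 1.** Do planar graphs have $k$-median coresets of size $\widetilde O(k/\varepsilon)$?

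Our two upper bounds use different properties of separators, and neither covers all proper minor-closed classes.

**Question 2.** For fixed $h$ and $k$, do $K_h$-minor-free graphs have coresets of size $\widetilde O(1/\varepsilon)$?

Finally, we made no attempt to minimize the logarithmic factors.

**Question 3.** Do graphs of treewidth $t$ have $k$-median coresets of size $2^{O(t\log t)}k/\varepsilon$?

## References

[1] D. Baker, V. Braverman, L. Huang, S. H.-C. Jiang, R. Krauthgamer, X. Wu. Coresets for clustering in graphs of bounded treewidth. ICML 2020.

[2] W. Banaszczyk. Balancing vectors and Gaussian measures of $n$-dimensional convex bodies. *Random Structures Algorithms* 12, 1998.

[3] R. Bourneuf, J. Hodor, P. Micek, C. Rambaud. Sample compression schemes for balls in structurally sparse graphs. arXiv:2604.02949, 2026.

[4] N. Bousquet, S. Thomassé. VC-dimension and Erdős–Pósa property. *Discrete Math.* 338, 2015.

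[5] V. Braverman, S. H.-C. Jiang, R. Krauthgamer, X. Wu. Coresets for clustering in excluded-minor graphs and beyond. SODA 2021.

[6] S. Cabello, C. Knauer. Algorithms for graphs of bounded treewidth via orthogonal range searching. *Comput. Geom.* 42, 2009.

[7] K. Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. *SIAM J. Comput.* 39, 2009.

[8] V. Cohen-Addad, A. Draganov, M. Russo, D. Saulpic, C. Schwiegelshohn. A tight VC-dimension analysis of clustering coresets with applications. SODA 2025.

[9] V. Cohen-Addad, K. G. Larsen, D. Saulpic, C. Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. STOC 2022.

[10] V. Cohen-Addad, D. Saulpic, C. Schwiegelshohn. A new coreset framework for clustering. STOC 2021.

[11] S. Har-Peled, A. Kushal. Smaller coresets for $k$-median and $k$-means clustering. *Discrete Comput. Geom.* 37, 2007.

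[12] L. Huang, R. Huang, Z. Huang, X. Wu. On coresets for clustering in small dimensional Euclidean spaces. ICML 2023.

[13] L. Huang, J. Li, X. Wu. On optimal coreset construction for Euclidean $(k,z)$-clustering. STOC 2024.

[14] Z. Karnin, E. Liberty. Discrepancy, coresets, and sketches in machine learning. COLT 2019.

[15] J. Li, M. Parter. Planar diameter via metric compression. STOC 2019.

[16] N. Linial, M. Saks. Low diameter graph decompositions. *Combinatorica* 13, 1993.

[17] J. Matoušek, A. Nikolov, K. Talwar. Factorization norms and hereditary discrepancy. *Int. Math. Res. Not.*, 2020.

[18] S. Oh, A. Postnikov, D. Speyer. Weak separation and plabic graphs. *Proc. Lond. Math. Soc.* 110, 2015.

[19] J. M. Phillips, W. M. Tai. Near-optimal coresets of kernel density estimates. *Discrete Comput. Geom.* 63, 2020.

[20] K. F. Roth. On irregularities of distribution. *Mathematika* 1, 1954.
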